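# Critical fluctuation operators for a quantum ferroelectric with local anharmonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine critical exponents of fluctuation operators for the quantum crystal with a local quartic potential and long-range harmonic forces, at every coupling and without the self-consistent phonon approximation. At the quantum critical point and above the upper critical dimension, the displacement exponent is $1/6$ and the limiting fluctuations are not Gaussian. The momentum exponent is $0$ on the whole phase diagram. Hence the squeezing and the non-abelian algebra found in the soluble model are absent. Both reappear when the momentum is averaged over the critical time scale.

## 1. Introduction

Quantum effects at a structural phase transition can be read off from the algebra of fluctuation operators [3]. The total displacement and momentum of $V$ atoms are divided by $V^{1/2+\delta}$ and $V^{1/2+\delta'}$, and the limits fail to commute when $\delta+\delta'=0$.

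Verbeure and Zagrebnov [2] computed these exponents for a soluble ferroelectric. Car and Zagrebnov [1] extended the computation to forces decaying as $|l|^{-d-\sigma}$. They found $\delta=1/4$, $\delta'=0$ for $T_c>0$ and $d>2\sigma$, and $\delta=-\delta'=1/6$ for $T_c=0$ and $d>3\sigma/2$, together with $\sigma$-dependent values in lower dimensions. These works, and the later one [4], replace the local anharmonicity by a function of $V^{-1}\sum_l Q_l^2$ and evaluate the variances with an approximating harmonic Hamiltonian.

Less is known for a local anharmonicity. Normal displacement fluctuations have been proved in the regime of quantum stabilization [5], and abnormal ones for a hierarchical crystal at positive temperature [6]. The susceptibility exponent is known for the quantum Ising model in high dimensions [7]. For the classical Ising model in $d>4$, the torus susceptibility at criticality is at least of order $V^{1/2}$ [8]. The value $1/6$ is predicted by the zero-mode heuristics of [9]. To our knowledge, neither exponent has been established at the quantum critical point of a local anharmonic crystal.

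The aim of this paper is to remove the solubility ansatz from [1]. We prove the following.

| | dimension | displacement | momentum |
|---|---|---|---|
| $T_c=0$ | $d>3\sigma/2$ | $\delta=1/6$, non-Gaussian | $\delta'=0$ |
| $T_c=0$ | $\sigma<d\le3\sigma/2$ | $\delta\ge (d-\sigma)/3d$ | $\delta'=0$ |
| $T_c>0$ | $d>2\sigma$ | $\delta=1/4$, non-Gaussian | $\delta'=0$ |
| $T_c>0$ | $\sigma<d\le2\sigma$ | $\delta\ge1/4$ | $\delta'=0$ |

In the first line, the momentum averaged over times of order $V^{1/3}$ has exponent $-1/6$ and does not commute with the displacement fluctuation. The results at $T_c=0$ are the main ones. Those at $T_c>0$ are of a classical nature and follow from the same lemmas.

Several tools are borrowed. We use an inequality of Aizenman and Fernández [10]. Lemma 5.1 adapts the reflected-current argument of Duminil-Copin and Panis [11], which builds on [12]. Comparisons of an Ising model with its covers appear in [8,13], and Lemma 4.2 follows the strategy of [8] with a different proof. The main additional difficulty is that no symmetry relates space to imaginary time, so the infrared bound does not give the required decay in time. Lemma 5.2 supplies it.

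Section 2 defines the model and its critical line. Section 3 introduces the fluctuation operators and treats the momentum. Sections 4 and 5 deal with $T_c>0$ and $T_c=0$, and Section 6 discusses the results.

## 2. Model and Phase Transition

Let $\Lambda=(\mathbb Z/N\mathbb Z)^d$ with $N$ even and $V=N^d$. Put $\mathcal Q=\sum_lQ_l$, $\mathcal P=\sum_lP_l$ and

$$H=\sum_l\frac{P_l^2}{2m}+\frac14\sum_{l,l'}\phi^N_{l-l'}(Q_l-Q_{l'})^2+\sum_lU(Q_l)-h\mathcal Q,\qquad U(x)=\frac a2x^2+\frac g4x^4 . \tag{2.1}$$

Here $g>0$, $a\in\mathbb R$, and $\phi^N$ is the periodization of $\phi$. We take either a positive nearest-neighbour interaction, or $\phi_l=\mathrm{const}\cdot|l|^{-d-\sigma}>0$ for $l\ne0$, with the $\ell^1$ or Euclidean norm. These interactions are reflection positive [14]. For nearest neighbours and for $\sigma\ge2$, put $\sigma=2$ in all formulas below. Then

$$\omega_q^2:=\tilde\phi(0)-\tilde\phi(q)\ge c|q|^\sigma,\qquad q\in[-\pi,\pi]^d .$$

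Rescaling $Q_l$ by $\sqrt\lambda$, where $\lambda=\hbar/\sqrt m$, replaces $(\lambda,g,\beta)$ by $(1,\lambda g,\lambda\beta)$. So we set $\hbar=m=1$. Brackets denote the Gibbs state, or the ground state if $\beta=\infty$, with $h=0$ unless stated otherwise. Positive constants $c,C$ do not depend on $N$, nor on $a$ in a bounded interval. Asymptotic bounds are meant for large $N$.

**Correlation functions.** Let $G_N(l,\tau)$ be the imaginary-time correlation of $Q_0$ and $Q_l$. Define

$$S_q(\tau)=\sum_l e^{iq\cdot l}G_N(l,\tau),\qquad \chi_q=\int S_q(\tau)\,d\tau,\qquad u(\tau)=G_N(0,\tau)=\frac1V\sum_qS_q(\tau).$$

The integral is over the time circle, or over $\mathbb R$ if $\beta=\infty$. For the zero mode we write $S=S_0$, $\chi_N=\int S$ and

$$v_N=S(0)=\langle\mathcal Q^2\rangle/V .$$

By the spectral theorem, $S_q$ is nonnegative, even, convex on $[0,\beta]$ and decreasing on $[0,\beta/2]$. The canonical commutation relations give $S_q'(0+)=-1/2$. Integrating $S_q(0)-|\tau|/2\le S_q(\tau)\le S_q(0)$ yields

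$$\frac{\chi_q}\beta\le S_q(0)\le\frac{\chi_q}\beta+\frac\beta8\quad(\beta<\infty),\qquad S_q(0)\le\sqrt{\chi_q}\quad(\beta=\infty). \tag{2.2}$$

Reflection positivity gives the infrared bound [5,14]

$$\chi_q\le\omega_q^{-2},\qquad q\neq0. \tag{2.3}$$

**Two approximations.** Trotter's formula with time step $\varepsilon$ gives a ferromagnet on $X=\Lambda\times(\varepsilon\mathbb Z/\beta\mathbb Z)$ with weight

$$\exp\Big\{\frac12\sum_{x,y}J_{xy}\xi_x\xi_y-\sum_x\Big(\frac{b_x}2\xi_x^2+\frac{\varepsilon g}4\xi_x^4-\varepsilon h\xi_x\Big)\Big\}. \tag{2.4}$$

Here $J=\varepsilon\phi^N$ within a time slice, diagonal included, $J=1/\varepsilon$ between time neighbours, and $b_x=\varepsilon(a+\tilde\phi(0))+2/\varepsilon$. As $\varepsilon\to0$ its correlations converge to those of (2.1) [5].

At fixed $N$ the ground state is simple, even and separated by a gap. Hence $G_N$ converges as $\beta\to\infty$, with an exponential bound in the time distance that is uniform in large $\beta$. We always take these limits at fixed $N$.

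In turn, (2.4) is the limit $n\to\infty$ of Ising ferromagnets [16], with

$$\xi_x=\theta\sum_{i=1}^ns_{x,i},\qquad n^3\theta^4=\frac1{3\varepsilon g}. \tag{2.5}$$

The Ising coupling is $1/n+O(\theta^2)$ inside a block and $\theta^2J_{xy}$ between blocks. The field is $\theta\varepsilon h$. Note that $n\theta^2\to0$ and $n\theta\to\infty$.

We use the Griffiths, Ginibre, FKG, GHS and Lebowitz inequalities [15]. We also use the Simon–Lieb inequality for zero-field two-point functions, in the form

$$G(o,z)\le G^A(o,z)+\sum_{x\in A,\,y\notin A}G^A(o,x)J_{xy}G(y,z),\qquad o\in A. \tag{2.6}$$

Here $G^A$ is computed with the couplings leaving $A$ deleted, and is zero unless both arguments lie in $A$. For Ising spins see [17]. The case $z\in A$ is included: by the switching lemma, $G-G^A$ counts pairs of currents in which the cluster of $o$ in $A$ misses $z$. That cluster has an outgoing edge with odd current, and removing one unit from it and switching again gives (2.6). The inequality passes to (2.4) through (2.5).

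**The critical line.** For finite $\Delta\subset\mathbb Z^d$, let $G^\Delta$ be the correlation function of the crystal with $Q_l=0$ outside $\Delta$. Put $G=\sup_\Delta G^\Delta$ and $\chi(a)=\sum_l\int G(l,\tau)d\tau$. The Messager–Miracle-Solé inequalities [18] give

$$G(l,\tau)\le G(l',\tau)\quad\text{if }|l|_\infty\ge|l'|_1 . \tag{2.7}$$

**Lemma 2.1.** *We have $\chi_N\to\chi(a)\in(0,\infty]$, and $G_N\to G$ in $L^1$ when $\chi(a)<\infty$. Suppose $d>\sigma$ if $\beta<\infty$, and $d>\sigma/2$ if $\beta=\infty$. Then $a_c=\inf\{a:\chi(a)<\infty\}$ is finite, and $\chi$ takes every positive value on $(a_c,\infty)$.*

*Proof.* Griffiths' inequality gives $\liminf G_N\ge G$ pointwise. Suppose $\chi<\infty$. Apply (2.6) with $A$ the product of a box $\Delta$ and the time circle, and sum over $z$. This gives $\chi_N\le\chi+o(1)+(e_\Delta+o(1))\chi_N$, where

$$e_\Delta=\sum_{l\in\Delta,\ l'\notin\Delta}\phi_{l-l'}\int G(l,\tau)\,d\tau .$$

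By dominated convergence $e_\Delta\to0$ as $\Delta\uparrow\mathbb Z^d$. Thus $\chi_N\to\chi$, and Scheffé's lemma gives $L^1$ convergence.

Lebowitz' inequality gives $0\le-\partial_a\chi_N\le\chi_N^2$, so $1/\chi$ is nondecreasing and continuous. Comparison with $g=0$ gives $\chi\le1/a$ for $a>0$.

Finally, if $\chi(a)<\infty$, then (2.2) and (2.3) bound $\limsup_N\langle Q_l^2\rangle$ independently of $a$. Since

$$a+3g\langle Q_l^2\rangle=V^{-1}\langle[\mathcal P,[H,\mathcal P]]\rangle\ge0,$$

we get $a_c>-\infty$. $\square$

The equation $a=a_c(T,\lambda)$ defines the critical line. It is the soft-mode condition of [1], with $1/\chi$ in place of the self-consistent gap.

## 3. Algebra of Fluctuation Operators

Set $F_\delta(Q)=V^{-1/2-\delta}\mathcal Q$ and $F_{\delta'}(P)=V^{-1/2-\delta'}\mathcal P$. As in [1], the exponents are fixed by the variances in the periodic states: we require these to stay between two positive constants as $N\to\infty$. A statement $\delta\ge\delta_0$ means $v_N\ge cV^{2\delta_0}$. Since

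$$[F_\delta(Q),F_{\delta'}(P)]=iV^{-\delta-\delta'},$$

the limiting algebra is abelian if $\delta+\delta'>0$.

At $\beta=\infty$, let $\psi$ be the ground state, which is a Schwartz function, and let $E_0$ be its energy. Put $L=H-E_0$, and let $\mu$ be the spectral measure of $L$ in the vector $V^{-1/2}\mathcal Q\psi$. Thus $S(\tau)=\int e^{-\omega|\tau|}d\mu(\omega)$. Write $m_j=\int\omega^jd\mu$.

**Proposition 3.1.** *For all $d$, $\sigma$, $a$, $g>0$ and $\beta\in(0,\infty]$, one has $c\le\langle\mathcal P^2\rangle/V\le C$. Thus $\delta'=0$ on the whole phase diagram. At $\beta=\infty$, moreover, $\int_{\omega\ge c}\omega\,d\mu\ge c$.*

*Proof.* Comparison with uncoupled oscillators bounds the free energy per site, and hence the energy per site. By translation invariance,

$$\langle P_l^2\rangle+\langle Q_l^4\rangle\le C. \tag{3.1}$$

For $\beta<\infty$, the correlation function of $V^{-1/2}\mathcal P$ is $S''$ on $(0,\beta)$. It is convex, has integral $1$, and has initial slope $-\langle U''\rangle/2$. As in (2.2),

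$$1/\beta\le\langle\mathcal P^2\rangle/V\le1/\beta+\beta\langle U''\rangle/8 .$$

Now let $\beta=\infty$. The harmonic term commutes with $\mathcal P$. Therefore $L\mathcal Q\psi=-i\mathcal P\psi$ and $L^2\mathcal Q\psi=\sum_lU'(Q_l)\psi$. For real functions $A,B$ of the positions,

$$(A\psi,LB\psi)=\tfrac12\langle\nabla A\cdot\nabla B\rangle. \tag{3.2}$$

It follows that

$$m_1=\tfrac12,\qquad m_2=\langle\mathcal P^2\rangle/V,\qquad m_3=\tfrac12\langle U''\rangle,\qquad m_5=\tfrac12\langle(U'')^2\rangle .$$

By (3.1), $m_3$ and $m_5$ are bounded, and so is $m_2\le\sqrt{m_1m_3}$.

We claim that $m_3\ge c$. Take $k\in C_c^\infty(\mathbb R)$ and put $A=\sum_l\int_0^{Q_l}k$. Then $LA\psi=-Y\psi$, where $Y=\sum_l(k(Q_l)\partial_l+k'(Q_l)/2)$ is antisymmetric. Hence

$$(A\psi,L^3A\psi)=\tfrac12\langle[[H,Y],Y]\rangle\le C_kV .$$

Indeed, the kinetic energy contributes one-site second-order operators with compactly supported coefficients. The potential energy $W$ contributes $(\sum_lk(Q_l)\partial_l)^2W$. Both have expectation $O(V)$, by (3.1) and the summability of $\phi$.

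By (3.2), $(\mathcal Q\psi,L^3A\psi)=\frac V2\langle U''k\rangle$. The Cauchy–Schwarz inequality now gives

$$\langle U''k\rangle^2\le4C_k\,m_3 .$$

Choose $k=\zeta U''$, where $\zeta\ge0$ is a smooth cutoff equal to $1$ on a large interval. The law of $Q_l$ is tight by (3.1), and its density is at most $\langle P_l^2\rangle^{1/2}\le C$. The set where $|U''|=|a+3gx^2|$ is small has small Lebesgue measure. So $\langle U''k\rangle\ge c$, which proves the claim.

Hölder's inequality $m_3\le m_2^{2/3}m_5^{1/3}$ gives $m_2\ge c$. The last assertion follows by taking $\omega_0$ small in

$$m_2\le\omega_0m_1+\Big(m_3\int_{\omega\ge\omega_0}\omega\,d\mu\Big)^{1/2}. \qquad\square$$

## 4. Temperature critical fluctuations

The three lemmas of this section hold for $\beta\le\infty$ and will be used again in Section 5. Let $X'$ be the space-time torus of spatial side $N'=2^jN$, and let $\pi:X'\to X$ be the projection.

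**Lemma 4.1.** *In (2.4), allow arbitrary $b_x$ on $X$, and use $b_{\pi z}$ on $X'$. Then*

$$\langle\xi_{\pi z}\rangle_X\le\langle\xi_z\rangle_{X'}\quad(h\ge0),\qquad \langle\xi_{\pi z}\xi_y\rangle_X\le\sum_{\pi z'=y}\langle\xi_z\xi_{z'}\rangle_{X'}\quad(h=0).$$

*Proof.* It suffices to double one side at a time. Let $x,\hat x$ be the two points above a site, and put $\xi^\pm_x=(\xi_x\pm\xi_{\hat x})/\sqrt2$. Such variables are classical [15], and their use here resembles that in [20].

The field acts only on $\xi^+$, whose coupling matrix is the matrix $J$ of $X$. The coupling matrix of $\xi^-$ is $J^-_{xy}=J'_{xy}-J'_{x\hat y}$, so $|J^-_{xy}|\le J_{xy}$. The two fields interact only through the factor

$$\exp\Big\{-\tfrac34\varepsilon g\sum_x(\xi^+_x)^2(\xi^-_x)^2\Big\}.$$

Two independent copies of the model on $X$ have the same weight with $J^-$ replaced by $J$.

Integrate out $\xi^-$, and call the results $Z_{J^-}$ and $Z_J$. By Ginibre's comparison inequality,

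$$\frac{\partial}{\partial(\xi^+_x)^2}\log\frac{Z_{J^-}}{Z_J}=\tfrac34\varepsilon g\Big(\langle(\xi_x^-)^2\rangle_J-\langle(\xi_x^-)^2\rangle_{J^-}\Big)\ge0 .$$

So the law of $\xi^+$ on the cover is its law for two independent copies, multiplied by an increasing function of $(|\xi^+_x|)_x$.

For two independent copies, the law of $(|\xi^+_x|)_x$ satisfies the FKG condition. Indeed, Griffiths' inequalities show that the mixed second derivatives of $\log Z_J$, and of the logarithm of the sum over the signs of $\xi^+$, are nonnegative. They also show that the conditional expectations of $\xi^+_x$ and $\xi^+_x\xi^+_y$ given the absolute values are increasing. By FKG, both expectations are therefore at least as large on the cover. $\square$

**Lemma 4.2.** *At $a=a_c$ we have $\chi_N\ge cV^{1/2}$ if $\beta<\infty$, and $\chi_N\ge cV^{2/3}$ if $\beta=\infty$.*

*Proof.* The random-walk representation [19] of (2.4) reads

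$$\langle\xi_x\xi_y\rangle=\sum_{\gamma:x\to y}J_\gamma\int d\nu_\gamma(t)\,Z(t),\qquad Z(t)=e^{-\sum_z(b_zt_z+\varepsilon gt_z^2)}\Big\langle e^{-\varepsilon g\sum_zt_z\xi_z^2}\Big\rangle .$$

Here $J_\gamma$ is the product of the couplings along the walk. Each visit carries a holding time with Lebesgue measure, and $t_z$ is the total time spent at $z$.

Expand the couplings of $X$ as sums of couplings of $X'$. Every walk then lifts to $X'$, and its local times on $X$ are $\bar t_x=\sum_{\pi z=x}t_z$. Put

$$\kappa=\sum_{z'\ne z,\ \pi z'=\pi z}\langle\xi_z\xi_{z'}\rangle_{X'} .$$

For $0\le r\le1$, Lemma 4.1 and Griffiths' inequality give

$$\langle\xi_{\pi z}^2\rangle_{X,\,b+2r\varepsilon g\bar t}\le\langle\xi_z^2\rangle_{X',\,b+2r\varepsilon gt}+\kappa .$$

Multiply by $\varepsilon gt_z$, sum over $z$ and integrate over $r$. Using $e^{-y}\ge1-y$, we obtain

$$Z_X(\bar t)\ge Z_{X'}(t)\Big(1-\varepsilon g\kappa\sum_zt_z-\varepsilon g\sum_{z\ne z',\ \pi z=\pi z'}t_zt_{z'}\Big).$$

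A factor $t_z$ splits the walk at $z$. Also $Z(t+t')$ equals $Z(t)$ times the weight of $t'$ in the model with $b+2\varepsilon gt$, whose correlations are smaller. Thus, after summation over walks, each piece is bounded by a two-point function. The points $z,z'$ can be visited in either order. Summing over the endpoint gives

$$\chi_N\ge\chi_{N'}-3g\kappa\chi_{N'}^2 , \tag{4.1}$$

and this passes to the limits $\varepsilon\to0$ and $\beta\to\infty$.

Fix $a>a_c$ and let $N'\to\infty$. The number of $j\in\mathbb Z^d$ with $|j|_\infty=k$ is at most $Ck^{d-1}$. For each of them, (2.7) bounds $G(Nj,\tau)$ by the average of $G(\cdot,\tau)$ over the shell $(k-1)N<|l|_1\le kN$. Hence

$$\sum_{j\ne0}G(Nj,\tau)\le\frac CV\sum_lG(l,\tau).$$

The analogue of $\kappa$ at time separation $\tau$ is a difference of two averages of functions $S_q(\tau)$, so it is $1$-Lipschitz in $\tau$. Averaging over a short time interval and using the $L^1$ convergence of Lemma 2.1, we get

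$$\limsup_{N'}\kappa\le \frac CV\limsup_{N'} v_{N'} .$$

By (2.2), $\limsup v_{N'}$ is at most $\chi/\beta+\beta/8$ if $\beta<\infty$, and at most $\sqrt\chi$ if $\beta=\infty$. Choose $a$ so that $\chi(a)=c_1V^{1/2}$ or $c_1V^{2/3}$, respectively, with $c_1$ small. Then (4.1) gives $\chi_N(a_c)\ge\chi_N(a)\ge\chi(a)/2$. $\square$

**Lemma 4.3.** *Let $d>2\sigma$ if $\beta<\infty$, and $d>3\sigma/2$ if $\beta=\infty$. At $a=a_c$, the polarization $M_N(h)=\langle Q_l\rangle_h$ satisfies $M_N(h)\le Ch^{1/3}$ for all $h\ge0$ and all $N$.*

*Proof.* We use the inequality of Aizenman and Fernández [10], see also [15]. Consider a translation-invariant Ising ferromagnet on a finite torus, with inverse temperature absorbed in the couplings and the field $\mathsf h>0$. Let $\mathsf M$ be its magnetization, $|J|=\sum_yJ_{xy}$, and $B_0=\sum_y\langle s_xs_y\rangle_{\mathsf h=0}^2$. Then, with an absolute constant $c_0>0$,

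$$-\frac{\partial^2\mathsf M}{\partial\mathsf h^2}\ge c_0\,\frac{[1-B_0\tanh(\mathsf h)/\mathsf M]_+^2}{B_0(1+2|J|B_0)^2}\,\tanh(\mathsf h)\Big(\frac{\partial\mathsf M}{\partial\mathsf h}\Big)^4 .$$

The model (2.5) is translation invariant on the group $X'\times\mathbb Z_n$. Unequal sides are harmless: this group is a subgroup of a cubic torus, on whose cosets one can place independent copies.

In (2.5), $\mathsf M=M/(n\theta)$ and $\mathsf h=\theta\varepsilon h$. As $n\to\infty$ we have $\mathsf h/\mathsf M\to0$, $|J|\to1$ and $B_0\to1+3gB$, where $B=\varepsilon\sum_y\langle\xi_x\xi_y\rangle^2$. The inequality becomes

$$-M''\ge cg(1+3gB)^{-3}\,h\,(M')^4 ,$$

with $c$ absolute. Two integrations give $M_{N'}(h)\le C(1+3gB)(h/g)^{1/3}$, with $C$ absolute.

After the limits in $\varepsilon$ and $\beta$, we have $B\le(N')^{-d}\sum_qS_q(0)\chi_q$. By (2.2) and (2.3), a mode $q\ne0$ contributes at most $C|q|^{-2\sigma}$ to this sum if $\beta<\infty$, and $C|q|^{-3\sigma/2}$ if $\beta=\infty$. For $a>a_c$ the zero mode is negligible as $N'\to\infty$. So $\limsup_{N'}B\le C$, uniformly in $a>a_c$.

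Lemma 4.1 gives $M_N\le M_{N'}$. Let $N'\to\infty$, and then $a\downarrow a_c$ at fixed $N$. $\square$

**Proposition 4.1.** *Let $T>0$, $d>\sigma$ and $a=a_c$. Then $\delta\ge1/4$ and $\delta'=0$, so the algebra is abelian. If $d>2\sigma$, then $\delta=1/4$. In that case every limit point of the laws of $F_{1/4}(Q)$ is nondegenerate and non-Gaussian.*

*Proof.* The first statement follows from Lemma 4.2, (2.2) and Proposition 3.1.

Let $d>2\sigma$. In the path measure put $\bar F=V^{-3/4}\beta^{-1}\int_0^\beta\mathcal Q(\tau)d\tau$. Its Laplace transform is a ratio of partition functions, so Lemma 4.3 gives

$$\log\mathbb E\,e^{y\bar F}=\beta V\int_0^{|y|/(\beta V^{3/4})}M_N(h)\,dh\le C|y|^{4/3}.$$

Hence $\mathbb E\bar F^2=\chi_N/(\beta V^{1/2})$ is bounded, and $v_N\le CV^{1/2}$ by (2.2). Moreover,

$$\mathbb E\big(V^{-3/4}\mathcal Q(0)-\bar F\big)^2=V^{-1/2}(v_N-\chi_N/\beta)\to0 .$$

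Every limit law thus has positive variance and a logarithmic Laplace transform bounded by $C|y|^{4/3}$. No Gaussian law has both properties. $\square$

**Corollary 4.1** (short-range interactions). *For $T_c>0$, one has $\delta=1/4$ if $d\ge5$ and $\delta\ge1/4$ if $d=3,4$. In both cases $\delta'=0$.*

## 5. Quantum critical fluctuations

Now $\beta=\infty$, and we write $v=v_N$. A lower bound on $\chi_N$ no longer bounds $v$ from below, because the spectral weight could sit at very low frequencies. The next two lemmas exclude this.

**Lemma 5.1.** *For all $a$, $0<R<t$ and $\tau'\ge0$,*

$$t\le2\big(v-S(t)\big)+\int_0^\infty\!dr\,\Big[\frac1{\chi_N}+3gu(2r)\Big]\int_0^t\!\big[S(\tau-r)-S(\tau+r)\big]d\tau, \tag{5.1}$$

$$\int_R^t\!u(\tau+\tau')d\tau\le\frac1V\sum_qS_q(\tau')\Big\{2S_q(R)+3g\!\int_0^\infty\!\!dr\,u(2r)\!\int_R^t\!\big[S_q(\tau-r)-S_q(\tau+r)\big]d\tau\Big\}. \tag{5.2}$$

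*Proof.* Start with the Ising model (2.5), with $\beta/\varepsilon$ finite and even. Let $\bar x$ be the image of $x$ under $\tau\mapsto-\tau$. Let $X_0$ consist of the slices $\tau=0,\beta/2$, and $X_+$ of those with $0<\tau<\beta/2$. No edge joins $X_+$ to its mirror image.

We use random currents $\mathbf n$, with weights $w(\mathbf n)=\prod_eJ_e^{\mathbf n_e}/\mathbf n_e!$ and sources $\partial\mathbf n$. Let $Z$ be the total weight of the sourceless currents, and $\mathbb P$ their normalized law. Fold a current by reflecting its lower half onto its upper half. Let $A\subset X_+$ be the set of vertices that the folded current does not connect to $X_0$.

If $y\in X_+\setminus A$, choose a path from $y$ to $X_0$ in the folded multigraph and move each of its edges to the opposite half. This preserves the weights and the folded current, and changes the sources by $\{y,\bar y\}$ [11,12]. Since a source at $\bar y$, with no other source in the lower half, forces $y\notin A$, we obtain

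$$\mathbb P(y\notin A)=\langle s_ys_{\bar y}\rangle,\qquad y\in X_+\cup X_0 .$$

For $o,x\in X_+$, conditioning on $A$ and then using the same switching gives

$$\mathbb E\langle s_os_x\rangle^A=\frac1Z\sum_{\partial\mathbf n=\{o\}\triangle\{x\}}w(\mathbf n)\mathbf 1_{x\in A}=\langle s_os_x\rangle-\langle s_os_{\bar x}\rangle=:\Gamma(o,x).$$

Insert $\mathbf 1_{y\notin A}$ in the first equality and condition on the folded cluster of $x$. Outside this cluster and its mirror image, the current is sourceless on a symmetric subgraph. The formula for $\mathbb P(y\notin A)$ on that subgraph and Griffiths' inequality give

$$\mathbb E\big[\langle s_os_x\rangle^A\mathbf 1_{y\notin A}\big]\le\Gamma(o,x)\langle s_ys_{\bar y}\rangle .$$

Averaging (2.6) over the event $o\in A$ therefore yields

$$(1-\langle s_os_{\bar o}\rangle)\langle s_os_z\rangle\le\Gamma(o,z)\mathbf 1_{z\in X_+}+\sum_{x\in X_+,\ y\in X_+\cup X_0}\Gamma(o,x)J_{xy}\langle s_ys_{\bar y}\rangle\langle s_ys_z\rangle .$$

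Multiply by $\theta^2$, sum over the spins in the blocks of $o$ and $z$, and let $n\to\infty$. Spins in a block are exchangeable, so each spin variable at $x$, $y$ or $\bar y$ gives a factor $(n\theta)^{-1}$. There are three kinds of terms.

- Pairs $x,y$ in one block have total coupling $n(1+o(1))$. They give the coefficient $n(n\theta)^{-4}=3\varepsilon g$.
- Pairs with $y\in X_0$ have $s_ys_{\bar y}=1$. They give the coefficient $J_{xy}=1/\varepsilon$ of (2.4).
- All other pairs give $O((n\theta)^{-2})$.

Also $\langle s_os_{\bar o}\rangle\to0$. Write $G$ for the two-point function of (2.4), and $G^-(o,x)=G(o,x)-G(o,\bar x)$. We obtain

$$G(o,z)\le G^-(o,z)\mathbf 1_{z\in X_+}+\sum_{x\in X_+,\,y\in X_0}G^-(o,x)J_{xy}G(y,z)+3\varepsilon g\sum_{x\in X_+}G^-(o,x)G(x,\bar x)G(x,z).$$

Take $o=(0,\tau)$. For (5.1), sum over $z$, divide by the susceptibility, and sum over $\tau\in(0,t]$ with weight $\varepsilon$. The contribution of the slice $0$ is

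$$\sum_\tau[S(\tau-\varepsilon)-S(\tau+\varepsilon)],$$

which telescopes and tends to $2(S(0)-S(t))$. The contribution of the slice $\beta/2$ also telescopes, and vanishes as $\beta\to\infty$.

For (5.2), take $z=(0,-\tau')$, sum over $\tau\in(R,t]$ in the same way, and apply Parseval's identity in space. After the limits, use $S_q(r+\tau')\le S_q(\tau')$ and $S_q(t)\ge0$. $\square$

Define

$$K(t)=\int_0^t\tau u(\tau)d\tau,\qquad \eta(R,t)=\frac{tv^2}V+\frac1V\sum_{q\ne0}\frac1{\omega_q^2}\min\Big\{v,\frac1{\omega_q},\frac1{R\omega_q^2}\Big\}.$$

**Lemma 5.2.** *(a) If $t\ge2R$ and $\eta=\eta(R,t)\le1/(44g)$, then $K(t)\le2K(2R)+8\eta$.*

*(b) For $0<t'\le t$,*

$$t'\le\big(2+2gK(t)\big)\big(v-S(t')\big)+t'^2v\Big(\frac1{\chi_N}+\frac{6gK(t)}{t^2}\Big).$$

*Proof.* Since $u$ decreases, $u(2r)\le2K(t)/t^2$ for $r\ge t/2$.

(a) Put $\rho_q=R^{-1}\int_0^RS_q$, so that $S_q(R)\le\rho_q$. Let $I_q(r)$ be the inner integral in (5.2). Then

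$$I_q(r)\le\int_{R-r}^{R+r}S_q\le6r\rho_q,\qquad \int_0^\infty I_q(r)dr=\int_R^t2\int_0^\tau S_q\;d\tau\le t^2\rho_q .$$

For the first bound, use $S_q(R/2)\le2\rho_q$ if $r\le R/2$, and $\int_0^{3r}S_q\le3r\rho_q$ otherwise.

Splitting the $r$-integral at $t/2$ gives $\int_0^\infty u(2r)I_q(r)dr\le\frac72K(t)\rho_q$. So the braces in (5.2) are at most $(2+11gK(t))\rho_q$.

Integrate (5.2) over $\tau'\in[0,t]$. The left side is at least

$$\int_R^t(\tau-R)u(\tau)d\tau\ge\tfrac12\big(K(t)-K(2R)\big).$$

On the right, $V^{-1}\sum_q\rho_q\int_0^tS_q\le\eta$, by (2.2), (2.3) and $S_q(0)\le v$. Hence $K(t)\le K(2R)+4\eta+22g\eta K(t)$, which proves (a).

(b) Write (5.1) with $t'$ in place of $t$, and call its inner integral $I(r)$. By convexity and monotonicity of $S$,

$$I(r)=\int_{-r}^r[S(\tau)-S(\tau+t')]d\tau\le2r\big(v-S(t')\big).$$

Also $\int_0^\infty I(r)dr\le t'^2v$. Use the first bound in the term containing $u(2r)$ for $r\le t/2$, and the second bound in all remaining terms. $\square$

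**Proposition 5.1.** *Let $T=0$ and $a=a_c$.*

*(i) If $d>3\sigma/2$, then $cV^{4/3}\le\langle\mathcal Q^2\rangle\le CV^{4/3}$, that is, $\delta=1/6$. Moreover,*

$$\log\big\langle e^{yF_{1/6}(Q)}\big\rangle\le C|y|^{3/2},\qquad y\in\mathbb R, \tag{5.3}$$

*so every limit law is nondegenerate and non-Gaussian.*

*(ii) If $\sigma<d\le3\sigma/2$, then $\delta\ge(d-\sigma)/3d$.*

*In both cases $\delta'=0$ and the algebra is abelian.*

*Proof.* (i) By Lemma 4.3, a field $h$ lowers the ground-state energy by at most $CV|h|^{4/3}$. This is the operator inequality

$$L\ge h\mathcal Q-CV|h|^{4/3}.$$

Test it on $e^{y\mathcal Q/2}\psi$ with $y>0$. By (3.2),

$$\frac{Vy^2}8\ge h\,\frac d{dy}\log\langle e^{y\mathcal Q}\rangle-CVh^{4/3}.$$

Take $h=y^{3/2}$ and integrate. This gives $\log\langle e^{y\mathcal Q}\rangle\le CV|y|^{3/2}$, which is (5.3). In particular $v\le CV^{1/3}$.

For the lower bound, choose $\alpha\in(0,1)$ with $(3+\alpha)\sigma/2<d$. The second term of $\eta$ is at most

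$$R^{-\alpha}V^{-1}\sum_{q\ne0}\omega_q^{-3-\alpha}\le CR^{-\alpha}.$$

Fix $R$ large, and then take $t=c_1V^{1/3}$ with $c_1$ small. Lemma 5.2(a) applies. Since $K(2R)\le2R^2\langle Q_l^2\rangle\le C$, it gives $K(t)\le C$.

Now take $t'=c_2V^{1/3}$ with $c_2$ small compared with $c_1^2$. By Lemma 4.2, the last term in Lemma 5.2(b) is at most $t'/2$. Therefore

$$v-S(t')\ge c_3t',\qquad t'=c_2V^{1/3}, \tag{5.4}$$

and so $v\ge cV^{1/3}$. The bound (5.3) passes to every limit law, preserves the variance in the limit, and excludes a Gaussian law.

(ii) Put $p=d/\sigma\in(1,3/2]$. The uncertainty relation and Proposition 3.1 give $v\ge c$. We may assume $v\le V^{1/3}$, since otherwise the claim holds.

Comparison with an integral bounds the second term of $\eta$ by $Cv(vR)^{1-p}$. Choose

$$R=C_1v^{(2-p)/(p-1)},\qquad t=c_1V^{2/3}/v,$$

with $C_1$ large and $c_1$ small. Then $\eta\le1/(44g)$, and $t^2v/\chi_N\le t/2$ by Lemma 4.2.

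Suppose $t\ge2R$. Since $d>\sigma$, (2.3) gives $\int_0^{2R}u\le C+2Rv/V\le C$. Thus $K(2R)\le CR$, and $K(t)\le CR$ by Lemma 5.2(a). Lemma 5.2(b) with $t'=t$ then gives $t\le CRv$. The same bound holds trivially if $t<2R$.

Hence $V^{2/3}\le CRv^2=Cv^{p/(p-1)}$, which says that $v\ge cV^{2(d-\sigma)/3d}$.

The last assertion is Proposition 3.1. $\square$

The squeezed operator of [1,2] can be recovered by discarding the fast part of the momentum. Define the real-time average

$$\Pi_t=\int_{\mathbb R}e^{irH}\mathcal Pe^{-irH}\,\frac{t\,dr}{\pi(r^2+t^2)} .$$

**Proposition 5.2.** *Let $T=0$, $a=a_c$ and $d>3\sigma/2$. For every sufficiently small fixed $c_4>0$ and $t=c_4V^{1/3}$,*

$$cV^{2/3}\le\langle\Pi_t^2\rangle\le CV^{2/3},\qquad \big\langle[V^{-2/3}\mathcal Q,\ V^{-1/3}\Pi_t]\big\rangle=iZ_N,\qquad c\le Z_N\le1-c .$$

*Thus $\Pi_t$ has exponent $-1/6$, and its commutator with $F_{1/6}(Q)$ does not vanish in the limit.*

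*Proof.* We have $\Pi_t\psi=e^{-tL}\mathcal P\psi=iLe^{-tL}\mathcal Q\psi$. Therefore

$$Z_N=2\int\omega e^{-t\omega}d\mu=2|S'(t)|,\qquad \frac{\langle\Pi_t^2\rangle}V=\int\omega^2e^{-2t\omega}d\mu .$$

The function $|S'|$ decreases from $1/2$. So (5.4) gives $c_3t'\le t/2+t'|S'(t)|$, and $Z_N\ge c_3$ whenever $c_4\le c_2c_3$.

Next, $1-Z_N=2\int\omega(1-e^{-t\omega})d\mu\ge c$, by the last assertion of Proposition 3.1.

Finally, the Cauchy–Schwarz inequality and $m_1=1/2$ give

$$\frac{Z_N^2}{4v}\le\int\omega^2e^{-2t\omega}d\mu\le\frac Ct .$$

Both sides are of order $V^{-1/3}$. $\square$

**Corollary 5.1** (short-range interactions). *At the quantum critical point, $\delta=1/6$ and $\delta'=0$ for $d\ge4$, and Proposition 5.2 applies. For $d=3$ one has $\delta\ge1/9$ and $\delta'=0$.*

## 6. Concluding remarks

Above the upper critical dimension, the displacement exponents of [1] are exact for the local quartic crystal at every coupling. In three dimensions this covers the quantum critical point for all long-range forces with $0<\sigma<2$.

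Two other features of the soluble model do not survive. The critical displacement fluctuation is not Gaussian. The momentum is never squeezed, so for $d>\sigma$ the canonical fluctuations commute on the entire critical line, including its endpoint at $T=0$.

The sum rule $m_3=\langle U''\rangle/2$ explains the second difference. In the approximating harmonic Hamiltonian, $U''$ is a number that tends to zero at criticality. For a local anharmonicity it fluctuates, and a positive fraction of the first moment of $\mu$ stays at frequencies bounded away from zero. Proposition 5.2 shows that another positive fraction belongs to the soft mode, and this part carries the squeezing.

Some questions are not settled here. At and below the upper critical dimension we obtain only lower bounds on $\delta$, so we do not decide whether the $\sigma$-dependent values and logarithmic corrections of [1] hold for (2.1). For $T=0$ and $\sigma/2<d\le\sigma$ we prove only Proposition 3.1 and Lemma 4.2. We also do not prove that the rescaled variances converge, nor do we identify the limit laws.

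## References

1. A. Car, V. A. Zagrebnov, *Critical fluctuation operators for a quantum model of ferroelectric*, preprint CPT-94/P.3034 (1994).
2. A. Verbeure, V. A. Zagrebnov, J. Stat. Phys. 69 (1992) 329.
3. D. Goderis, A. Verbeure, P. Vets, Probab. Theory Relat. Fields 82 (1989) 527.
4. W. F. Wreszinski, V. A. Zagrebnov, *Bogoliubov quasi-averages: spontaneous symmetry breaking and algebra of fluctuations*, arXiv:1704.00190.
5. S. Albeverio, Yu. Kondratiev, Yu. Kozitsky, M. Röckner, *The Statistical Mechanics of Quantum Lattice Systems*, EMS, 2009.
6. S. Albeverio, Yu. Kondratiev, A. Kozak, Yu. Kozitsky, *A hierarchical model of quantum anharmonic oscillators: critical point convergence*, arXiv:math-ph/0404041.
7. J. E. Björnberg, Commun. Math. Phys. 323 (2013) 329.
8. Y. Liu, R. Panis, G. Slade, *The torus plateau for the high-dimensional Ising model*, arXiv:2405.17353.
9. E. Brézin, J. Zinn-Justin, Nucl. Phys. B 257 (1985) 867.
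10. M. Aizenman, R. Fernández, *On the critical behavior of the magnetization in high-dimensional Ising models*, J. Stat. Phys. 44 (1986) 393.
11. H. Duminil-Copin, R. Panis, *New lower bounds for the (near) critical Ising and $\varphi^4$ models' two-point functions*, arXiv:2404.05700.
12. M. Aizenman, H. Duminil-Copin, V. Tassion, S. Warzel, Invent. Math. 216 (2019) 661.
13. Y. Watanabe, *A covering conjecture for the first Lee–Yang zero of the ferromagnetic Ising model*, arXiv:2612.02542.
14. J. Fröhlich, R. Israel, E. H. Lieb, B. Simon, Commun. Math. Phys. 62 (1978) 1.
15. R. Fernández, J. Fröhlich, A. D. Sokal, *Random Walks, Critical Phenomena, and Triviality in Quantum Field Theory*, Springer, 1992.
16. B. Simon, R. B. Griffiths, Commun. Math. Phys. 33 (1973) 145.
17. H. Duminil-Copin, V. Tassion, Commun. Math. Phys. 343 (2016) 725.
18. A. Messager, S. Miracle-Solé, J. Stat. Phys. 17 (1977) 245; G. C. Hegerfeldt, Commun. Math. Phys. 57 (1977) 259.
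19. D. Brydges, J. Fröhlich, T. Spencer, Commun. Math. Phys. 83 (1982) 123; D. Brydges, J. Fröhlich, A. D. Sokal, Commun. Math. Phys. 91 (1983) 117.
20. F. Dunlop, Commun. Math. Phys. 49 (1976) 247.
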